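# Robustness of kernel methods as the regularization vanishes: Matérn kernels are optimal, Gaussian kernels break down

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel methods with a convex Lipschitz loss, pointwise or pairwise, are known to be robust when the regularization parameter $\lambda$ is fixed. The known bounds are of order $1/\lambda$, whereas consistency requires $\lambda\to0$. We show that robustness in this limit depends on the kernel. With a Matérn kernel, the unmodified support vector machine is both consistent and qualitatively robust in total variation. Under smoothness assumptions, the pointwise and pairwise methods attain the minimax rate $\varepsilon+n^{-r/(2r+d)}$ in truncated $L^1$ when an adversary replaces $\varepsilon n$ observations. With a Gaussian kernel, of fixed or shrinking bandwidth, corrupting an arbitrarily small fraction of the labels sends the fit to infinity in measure. The main tool is an $L^1$ estimate for variational inequalities of arbitrary order that needs no maximum principle.

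## 1. Setting and previous work

Let $\rho:\mathbb R\to[0,\infty)$ be convex and 1-Lipschitz, with $\rho(t)\to\infty$ as $|t|\to\infty$. Examples are the absolute, pinball, Huber and logistic losses. For a probability measure $Q$ on $\mathbb R^d\times\mathbb R$, the *pointwise* risk is
$$\mathcal R^\rho_Q(f)=\int[\rho(y-f(x))-\rho(y)]\,dQ .$$
For even $\rho$, the *pairwise* risk of Christmann and Zhou [1] is
$$\iint\big[\rho\big((y-f(x))-(y'-f(x'))\big)-\rho(y-y')\big]\,dQ\,dQ .$$
In either case $f_{Q,\lambda}$ denotes the unique minimizer of the risk plus $\lambda\|f\|_H^2$ over the reproducing kernel Hilbert space $H$ of a bounded continuous kernel $k$.

We write $P$ for the clean distribution, $P_n$ for the empirical measure of $n$ independent draws, and $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. An adversary who inspects the sample and replaces at most $\varepsilon n$ pairs produces a $Q$ with $\mathrm{TV}(Q,P_n)\le\varepsilon$.

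**Robustness of these estimators.** For fixed $\lambda$, bounded influence functions and qualitative robustness are known for pointwise losses [2–4] and for pairwise losses [1, 5]. The quantitative form of this theory, see also [6], is
$$\|f_{Q,\lambda}-f_{P,\lambda}\|_H\le C\,\mathrm{TV}(P,Q)/\lambda. \tag{1}$$
This bound treats all bounded kernels alike and becomes empty as $\lambda\to0$. Hable and Christmann [4] proved that qualitative robustness, in the Prokhorov metric and the $H$-norm, fails when $\lambda_n\to0$. Both [1] and [5] accordingly describe consistency and qualitative robustness as conflicting goals.

**Rates under contamination.**

- Chinot [7] obtains the clean rate plus $O(\varepsilon)$ for regularized Lipschitz losses, including kernel methods. In his model only labels are corrupted and the uncorrupted points remain i.i.d. from $P$, so the adversary cannot target a region.
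- Moradi et al. [8] treat cubic smoothing splines with bounded label corruption. Their contamination term also diverges as $\lambda\to0$.
- Optimal or nearly optimal rates are known for procedures designed for contamination: local medians [9], regression depth [10], corrected local M-estimators [11], and tree-based estimators over a known class [12].
- For kernel M-estimators on clean data, see [13].

To my knowledge, no earlier result bounds the effect of arbitrary contamination on $f_{Q,\lambda}$ uniformly in $\lambda$, or shows that such a bound holds for some bounded kernels and fails for others. We prove both. Karvonen and Oates [14] argue against the Gaussian kernel on different grounds.

## 2. Results

The *Matérn kernel of order* $s>d/2$ is the reproducing kernel of $H=H^s(\mathbb R^d)$ with norm $\|f\|=\|\Lambda f\|_2$, where $\Lambda=(1-\Delta)^{s/2}$. The order $s$ need not be an integer. Other length scales and normalizations follow by rescaling $x$ and $\lambda$. The case $s=(d+1)/2$ is the Laplace kernel.

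We measure error by
$$d_P(f,g)=\int\min(|f-g|,1)\,dP_X,$$
which metrizes convergence in $P_X$-measure. Expectations of suprema are outer expectations where necessary.

**Theorem 1 (consistency together with robustness).** *Use a Matérn kernel and the pointwise risk, with $\lambda_n\to0$ and $n\lambda_n\to\infty$. Suppose that $P_X$ has a Lebesgue density and that the conditional risk has a unique minimizer $f^*(x)$ for $P_X$-almost every $x$. Then*
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \mathbb E\sup_{\mathrm{TV}(Q,P_n)\le\varepsilon}d_P(f_{Q,\lambda_n},f^*)=0 .$$
*In particular the estimator is consistent. It is also qualitatively robust in total variation: the Prokhorov distance, with respect to $d_P$, between its laws under $P$ and under an arbitrary $P'$ tends to $0$ uniformly in $n$ as $\mathrm{TV}(P,P')\to0$.*

No smoothness, moment or support condition is needed. For rates, put $N(t)=\min(t^2,|t|)$ and
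$$\Phi_x(z)=\mathbb E[\rho(Y-f^*(x)-z)-\rho(Y-f^*(x))\mid X=x].$$
We use the following assumptions.

- **(D)** $P_X$ has a bounded density $p$. There is an open set $O$ with $P_X(O)=1$ such that $p$ is bounded away from zero on compact subsets of $O$.
- **(S)** $f^*\in H^r(\mathbb R^d)$ for some $0<r\le2s$.
- **(N1)** Pointwise case: $\kappa N(z)\le\Phi_x(z)\le z^2/\kappa$ for some $\kappa>0$ and all $x,z$.
- **(N2)** Pairwise case: $Y=f^*(X)+e$, where $e$ is independent of $X$ and has a bounded, continuous, strictly positive density.

Every bounded continuous density satisfies (D). The pinball loss satisfies (N1) if the conditional densities are uniformly bounded, and uniformly bounded below near the conditional quantile. Cauchy noise is allowed in both cases.

**Theorem 2 (sharp bound, uniform in $\lambda$).** *Use a Matérn kernel. Assume (D), (S), and (N1) or (N2) respectively. Let $K\subset O$ be compact. There is a constant $C$ such that, if $n\ge2$, $\lambda=h^{2s}\le1$ and $nh^d\ge C\log n$, then with probability at least $1-C/n$, simultaneously for all $Q$,*
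$$\int_K\min(|f_{Q,\lambda}-f^*-c|,1)\,dx\le C\Big(\mathrm{TV}(Q,P_n)+h^r+(nh^d)^{-1/2}\Big). \tag{2}$$
*Here $c=0$ in the pointwise case. In the pairwise case, where the loss ignores additive constants, $c$ is a suitable real number.*

*Moreover, for all $Q$ and all $\lambda=h^{2s}\le1$, the left side is at most $C(\mathrm{TV}(Q,P)+h^r)$, with the same convention on $c$. The constant $C$ depends only on $d,s,r,\rho,p,O,K$, on $\kappa$ or the law of $e$, and on a bound for $\|f^*\|_{H^r}$.*

Thus the factor $1/\lambda$ in (1) disappears. The corrupted inputs may lie anywhere in $\mathbb R^d$, and the corrupted labels may be arbitrarily large. The usual choice $\lambda=n^{-2s/(2r+d)}$, which does not involve $\varepsilon$, gives the rate
$$\varepsilon+n^{-r/(2r+d)}.$$

**This rate is minimax optimal.** Take uniform design on a cube, Gaussian noise, a subcube $K$, and the unit ball of $H^r$.

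- The second term is the classical lower bound [15, Ch. 2]. Its hypotheses are sums of disjoint bumps of width $h$ and height of order $h^r$. If they are placed in one half of $K$, neither truncation nor subtracting constants changes the order of their separation.
- For the first term, use the two-point argument of [16]. Compare $0$ with $c\varepsilon\zeta$, where $\zeta$ is a bump in one half of $K$. For small $c$ the two distributions are within $\varepsilon/2$ in total variation. Coupled samples then differ in at most $\varepsilon n$ places with probability at least $1/2$, and on that event the adversary can turn one into the other.

**Theorem 3 (breakdown of the Gaussian kernel).** *Use the kernel $\exp(-|x-x'|^2/\gamma_n^2)$ with either risk, and let $P_X$ have a density. Suppose that either*

*(a) $\gamma_n=\gamma$ is fixed and $\lambda_n\to0$, or*

*(b) $\gamma_n\to0$, $n\gamma_n^d\to\infty$ and $\lambda_n/\gamma_n^d\to0$.*

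*For every $\varepsilon\in(0,1/4)$ there are nonrandom disjoint sets $A_n^\pm$, of total $P_X$-measure at most $\varepsilon$ for large $n$, and nonrandom numbers $y_n$, with the following property. Replace $Y_i$ by $\pm y_n$ whenever $X_i\in A_n^\pm$, and let $\hat f_n$ be the resulting estimator. Then for every sequence $T_n=o(\gamma_n^d/\lambda_n)$,*
$$\sup_{c\in\mathbb R}P_X\big(|\hat f_n-c|\le T_n\big)\to0\quad\text{in probability.}$$
*In case (a) one may take $A_n^-=\emptyset$, and for $A_n^+$ any fixed set of measure in $(0,\varepsilon]$.*

Since $T_n\to\infty$ is allowed, $\inf_c d_P(\hat f_n-c,f^*)\to1$, the largest possible value. In case (a), corrupting the labels in one tiny ball destroys the fit essentially everywhere, and the order $1/\lambda$ in (1) cannot be improved even after discarding a small set of inputs.

Case (b) includes the tunings $\lambda_n=1/n$, $\gamma_n=n^{-1/(2r+d)}$, which give nearly optimal rates on clean data [17]. The condition $\lambda_n/\gamma_n^d\to0$ is necessary for universal consistency, because (15) below gives $\|\hat f_n\|_1\le\pi^{d/2}\gamma_n^d/\lambda_n$ for any data.

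**Why these metrics.** A universally consistent method must follow labels that have been made huge on a small region. Hence untruncated $L^q$ errors cannot be controlled.

Nor can total variation be replaced by the Prokhorov metric. Mix a discrete approximation of $P$ with a small amount of the law of $(X,Y+1)$. The mixture is Prokhorov-close to $P$, but its target function equals $f^*+1$ at $P_X$-almost every point.

## 3. A localization inequality

In Sections 3–6, $H=H^s(\mathbb R^d)$ with inner product $\langle\cdot,\cdot\rangle$. Its elements are continuous and vanish at infinity. A *piece of $u$ in $\Omega$* is a function $\psi u$ with $\psi\in C_c^\infty(\Omega)$ and $0\le\psi\le1$.

**Theorem 4.** *There are constants $c_0\in(0,1/4]$ and $C_0$, depending only on $d$ and $s$, with the following property. Let $\Omega$ be bounded and open, and let $K\subset\Omega$ be compact. Let $\lambda=h^{2s}>0$, $\delta>0$ and $u\in H$, and let $\nu$ be a positive measure of finite mass $|\nu|$. Suppose that every piece $v$ of $u$ in $\Omega$ satisfies*
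$$\int N(v)\,dx+\lambda\langle u,v\rangle\le c_0\lambda\|v\|^2+\int|v|\,d\nu+\delta^2. \tag{3}$$
*Put $u^\sharp(x)=\max_{|y-x|\le h}|u(y)|$. Then*
$$\int_K\min(u^\sharp,1)\,dx\le C_0\big(|\nu|+\delta|\Omega|^{1/2}\big)+C_1\lambda(1+\|u\|_\infty),$$
*where $C_1$ depends only on $d,s,K,\Omega$.*

For second-order operators, estimates of this kind go back to Brezis and Strauss [18] and rest on the maximum principle. We test instead with pieces around well-chosen peaks of $u$. The choice of peaks is related to the doubling lemma of [19], and Lemma 5 uses an iteration in the style of [20].

In this section $c$ and $C$ depend only on $d$ and $s$. We need three standard facts.

First, Cauchy–Schwarz on the Fourier side gives
$$\|v\|_\infty^2\le Ct^{-d}\big(\|v\|_2^2+t^{2s}\|v\|^2\big)\qquad(t>0). \tag{4}$$

Second, there is $C_*=C_*(d,s)\ge1$ such that functions with disjoint supports satisfy
$$\Big\|\sum_jv_j\Big\|^2\le C_*\sum_j\|v_j\|^2. \tag{5}$$
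Indeed, fix an integer $m>s$. By Plancherel, $\|v\|^2$ is comparable to $\|v\|_2^2+\iint|D_z^mv(x)|^2|z|^{-d-2s}\,dz\,dx$, where $D_z^m$ is the $m$-th difference with step $z$. At most $m+1$ of the $v_j$ contribute to any one difference. We set $c_0=1/(4C_*)$.

Third, away from the origin the convolution kernel of $\Lambda^2$ is bounded in absolute value by $C|z|^{-d-2s}$ [21, Ch. VI, §4].

**Lemma 5.** *Let $u\in H$ satisfy $|u|\le2M$ on the ball $B=B(x_0,R)$, and put*
$$b=MR^d\int\frac{|u(y)|\,dy}{(R+|y-x_0|)^{d+2s}} .$$
*There is a piece $v$ of $u$ in $B$ with $v(x_0)=u(x_0)$ and $\langle u,v\rangle\ge\frac12\|v\|^2-Cb$.*

*Proof.* Note that $R^{-2s}\int_Bu^2\le Cb$. Let $t_k=1-2^{-k-1}$. Choose smooth cutoffs $0\le\psi_k\le1$, $k\ge0$, equal to $1$ on $B(x_0,t_{2k}R)$ and to $0$ outside $B(x_0,t_{2k+1}R)$, with $|\partial^\alpha\psi_k|\le C_\alpha(4^k/R)^{|\alpha|}$. Put $v_k=\psi_ku=\psi_kv_{k+1}$ and $a_k=\|v_k\|^2$.

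Below, $\Gamma\ge1$ depends only on $d,s$ and is enlarged finitely many times. The derivative bounds give
$$\|\hat\psi_k\|_1+R^s\big\||\xi|^s\hat\psi_k\big\|_1\le C\Gamma^k,\qquad \sup_k\Gamma^{-k}a_k<\infty .$$

Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $0<t\le1/2$,
$$|\langle\xi\rangle^s-\langle\xi'\rangle^s|\le C\big(t\langle\xi'\rangle^s+t^{-s}|\xi-\xi'|^s\big),$$
as one sees by considering whether $|\xi-\xi'|\le t\langle\xi'\rangle$. Let $e_k=\Lambda v_k-\psi_k\Lambda v_{k+1}$ and $\theta\in(0,1)$. Young's convolution inequality, with $t=c\theta\Gamma^{-k}$, gives after enlarging $\Gamma$
$$\|e_k\|_2\le\theta\|v_{k+1}\|+C_\theta\Gamma^kb^{1/2}.$$
Here $\Gamma$ does not depend on $\theta$.

With $w=\Lambda v_{k+1}$, the inequality $\psi_k(1-\psi_k)\ge0$ yields
$$\langle v_{k+1},v_k\rangle-a_k=\int\big((1-\psi_k)w-e_k\big)(\psi_kw+e_k)\ge-\|e_k\|_2\|w\|_2-\|e_k\|_2^2 .$$
The supports of $u-v_{k+1}$ and $v_k$ are at distance at least $4^{-k}R/8$. The kernel bound and $\|v_k\|_1\le CMR^d$ therefore give $|\langle u-v_{k+1},v_k\rangle|\le C\Gamma^kb$. Altogether, for a final $\Gamma$,
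$$\langle u,v_k\rangle\ge a_k-4\theta a_{k+1}-C_\theta\Gamma^kb. \tag{6}$$

Take $\theta=1/(16\Gamma)$. If $\langle u,v_k\rangle\ge a_k/2$ for some $k$, choose $v=v_k$. Otherwise (6) gives $\Gamma^{-k}a_k\le\frac12\Gamma^{-k-1}a_{k+1}+Cb$ for all $k$. Hence $\sup_k\Gamma^{-k}a_k\le Cb$, and (6) with $k=0$ shows that $v=v_0$ works. ∎

*Proof of Theorem 4.* Let $L\ge1$ be a constant that will be chosen at the end in terms of $d,s$. The constants $c,C$ do not depend on $L$. The constant $C_1$ may depend on $d,s,L,K,\Omega$. Put
$$\beta=\lambda(1+\|u\|_\infty),\qquad R(y)=Lh\max(|u(y)|,1)^{1/(2s)},$$
so that $R(y)^{2s}\le L^{2s}\beta$.

Choose a Lipschitz function $0\le\chi\le1$ that equals $1$ on $K$ and has compact support in $\Omega$. Set $q=2s+1$ and $\omega=\chi^q$. Then
$$\omega(x)\le2^q\omega(y)+C_1\min(|x-y|,1)^q. \tag{7}$$
We may assume that $\beta$ is so small that $\sup R<\min(1,\operatorname{dist}(\operatorname{supp}\chi,\Omega^c))$. Otherwise the conclusion holds by taking $C_1$ large. Fix $\tau>0$. We shall bound
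$$I=\int\omega\min(u^\sharp,1)\,dx .$$

*Step 1: peaks.* Say that $y$ *dominates* $x$ if $|u(y)|>2|u(x)|$ and $|x-y|\le R(y)$. A *peak* is an undominated point with $|u|>\tau$. Attach to each peak $y$ the closed ball $B(y,R(y))$.

Select peaks $x_1,x_2,\dots$ greedily. At each step, among the peaks whose ball misses those already selected, choose one where $|u|$ is at least half the supremum. The process stops, because $\{|u|>\tau\}$ is bounded and all radii are at least $Lh$.

Write $M_j=|u(x_j)|$, $R_j=R(x_j)$, $B_j=B(x_j,R_j)$ and $\omega_j=\omega(x_j)$. The balls $B_j$ are disjoint. Since $x_j$ is undominated and $2s>1$,
$$|u|\le2M_j\ \text{ on }B_j,\qquad R(y)\le2(R_j+|y-x_j|)\ \text{ for all }y. \tag{8}$$
For any peak $y$, let $B_j$ be the first selected ball that meets its ball. Then $|u(y)|\le2M_j$, $R(y)\le2R_j$ and $|y-x_j|\le3R_j$.

*Step 2: the selected peaks control $u$.* Suppose $u^\sharp(x)>\tau$. Choose $y_0$ within distance $h$ of $x$ with $|u(y_0)|=u^\sharp(x)$. Pass repeatedly to a dominating point. As $u$ is bounded, the chain $y_0,\dots,y_l=y$ ends at a peak.

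Let $m$ be the number of indices $i\ge1$ with $|u(y_i)|\le1$. Then
$$\min(|u(y_0)|,1)\le2^{-m}\min(|u(y)|,1).$$
The first $m$ steps have length at most $Lh\le R(y)$. After them the radii $R(y_i)$ grow at least geometrically, with ratio $2^{1/(2s)}$. Hence $|y_0-y|\le(m+C)R(y)$.

For the index $j$ attached to $y$ in Step 1, this gives $|x-x_j|\le(2m+C)R_j$. Therefore
$$\min(u^\sharp(x),1)\le C\min(M_j,1)\,2^{-|x-x_j|/(2R_j)} .$$
Multiply by $\omega(x)$ and apply (7) with $y=x_j$. The second term of (7) contributes at most $C_1R_j^q\le C_1\beta$. Integrating over $\Omega$ gives
$$I\le\tau|\Omega|+CV+C_1\beta,\qquad V:=\sum_j\omega_jR_j^d\min(M_j,1). \tag{9}$$
From now on we keep only indices with $\omega_j>0$. Their balls lie in $\Omega$.

*Step 3: testing.* Let $v_j$ and $b_j$ be given by Lemma 5 on $B_j$ with $M=M_j$. Since $|v_j|\le2M_j$, we have $v_j^2\le2\max(M_j,1)N(v_j)$. Apply (4) with $t=R_j/L$, for which $t^{2s}=\lambda\max(M_j,1)$. As $|v_j(x_j)|=M_j$, we obtain
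$$\int N(v_j)+\tfrac\lambda4\|v_j\|^2\ge cL^{-d}M_jR_j^d\min(M_j,1). \tag{10}$$
Define
$$z_j=\int N(v_j)+\lambda\langle u,v_j\rangle-\tfrac\lambda4\|v_j\|^2-\int|v_j|\,d\nu .$$
The sum of those $v_j$ with $z_j>0$ is again a piece of $u$ in $\Omega$. Thus (3) and (5) give $\sum_j(z_j)_+\le\delta^2$.

By Lemma 5, the left side of (10) is at most $z_j+2M_j\nu(B_j)+C\lambda b_j$. Multiply by $\omega_j/M_j$, sum over $j$, and use $M_j>\tau$:
$$cL^{-d}V\le\frac{\delta^2}\tau+2|\nu|+C\lambda\int|u(y)|\sum_j\frac{\omega_jR_j^d}{(R_j+|y-x_j|)^{d+2s}}\,dy. \tag{11}$$

*Step 4: the nonlocal term.* For $x\in B_j$, (8) gives
$$|y-x|\le R_j+|y-x_j|,\qquad R(y)+|y-x|\le3(R_j+|y-x_j|).$$
The function $J(t)=\min(t,1)^qt^{-d-2s}$ is nonincreasing, and $J(|\cdot|)$ is integrable on $\mathbb R^d$. By (7) and the disjointness of the balls, the inner sum in (11) is at most
$$C\omega(y)\int\frac{dx}{(R(y)+|y-x|)^{d+2s}}+C_1\int_\Omega J(|y-x|)\,dx .$$
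The first integral is a constant times $R(y)^{-2s}$. By the definition of $R$,
$$\lambda|u(y)|R(y)^{-2s}=L^{-2s}\min(|u(y)|,1).$$
Hence the last term of (11) is at most $CL^{-2s}I+C_1\beta$.

*Step 5: absorption.* Combining this with (9) and (11) gives
$$I\le\tau|\Omega|+CL^d\big(\delta^2/\tau+|\nu|\big)+CL^{d-2s}I+C_1\beta .$$
Since $2s>d$, we can choose $L=L(d,s)$ with $CL^{d-2s}\le1/2$. Taking $\tau=\delta|\Omega|^{-1/2}$ finishes the proof. ∎

## 4. Optimality and sampling

Let $\varrho$ be any convex 1-Lipschitz function. Call $f\in H$ *stationary for* $(\varrho,Q,\mu)$ if
$$\mathcal R_Q^\varrho(f+v)-\mathcal R_Q^\varrho(f)+\mu\langle f,v\rangle\ge0\qquad\text{for all }v\in H .$$

**Lemma 6.**

*(a) The pointwise estimator $f_{Q,\lambda}$ is stationary for $(\rho,Q,2\lambda)$.*

*(b) The pairwise estimator $f=f_{Q,\lambda}$ is stationary for $(\varrho,Q,\lambda)$. Here $\varrho(z)=\int[\rho(z-w)-\rho(w)]\,d\pi(w)$, and $\pi$ is the law of $y-f(x)$ under $Q$.*

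*(c) Let $f$ be stationary for $(\varrho,Q,\mu)$. Let $G\in H$, $u=f-G$, and $v=\psi u\in H$ with $0\le\psi\le1$. Then*
$$\mathcal R_Q^\varrho(G+v)-\mathcal R_Q^\varrho(G)+\mu\langle u,v\rangle\le-\mu\langle G,v\rangle .$$

*Proof.* (a) Compare $f$ with $f+tv$, use convexity, divide by $t$, and let $t\downarrow0$.

(b) Let $\mathcal J(f_1,f_2)$ be the pairwise risk with $f_1$ used at the first point and $f_2$ at the second. It is symmetric and jointly convex. For $0<t\le1$ we therefore have
$$\mathcal J(f+\tfrac t2v,f+\tfrac t2v)\le \mathcal J(f+tv,f)\le \mathcal J(f,f)+t\big[\mathcal R_Q^\varrho(f+v)-\mathcal R_Q^\varrho(f)\big].$$
Compare $f$ with $f+tv/2$, divide by $t$, and let $t\downarrow0$.

(c) At each point $v$ and $u-v$ have the same sign. Convexity gives
$$\mathcal R_Q^\varrho(G+v)-\mathcal R_Q^\varrho(G)\le\mathcal R_Q^\varrho(f)-\mathcal R_Q^\varrho(f-v).$$
By stationarity the right side is at most $-\mu\langle f,v\rangle$. ∎

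Corruption enters through one observation. Let $\nu_Q$ be the $x$-marginal of $|Q-P_n|$, so that $|\nu_Q|=2\mathrm{TV}(Q,P_n)$. Then the increments $\mathcal R^\varrho(G+v)-\mathcal R^\varrho(G)$ under $Q$ and under $P_n$ differ by at most $\int|v|\,d\nu_Q$.

**Lemma 7.** *Fix $g\in H$ and $\eta\in(0,1]$. Put*
$$\mathcal D_\varrho(v)=\int[\varrho(y-g(x)-v(x))-\varrho(y-g(x))]\,d(P-P_n).$$

*(a) For fixed $\varrho$, $\ \mathbb E\sup_{v\in H}[\mathcal D_\varrho(v)-\eta\lambda\|v\|^2]\le C/(n\lambda)$.*

*(b) Let $p$ be bounded and let $\Omega$ be a bounded open set. Suppose $n\ge2$, $\lambda=h^{2s}\le1$ and $nh^d\ge C\log n$. With probability at least $1-1/n$, for all convex 1-Lipschitz $\varrho$ and all $v\in H$ supported in $\Omega$,*
$$\mathcal D_\varrho(v)\le\eta\Big(\int N(v)+\lambda\|v\|^2\Big)+C\,\frac{h^{-d}+\log n}{n}.$$

*The constants depend only on $d,s,\eta$ and, in (b), on $\|p\|_\infty$ and $|\Omega|$.*

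*Proof.* We use symmetrization and contraction with a penalty; compare [22] and [23, proof of Theorem 4.12]. Let $\sigma_i$ be independent random signs, and let $F$ be convex and nondecreasing.

- *Symmetrization.* The expectation of $F$ applied to a penalized supremum does not decrease when $P-P_n$ is replaced by $2n^{-1}\sum_i\sigma_i\delta_{(X_i,Y_i)}$. This is the usual argument, with the penalty split equally between the two samples.
- *Contraction.* Given the data, it does not decrease when $\sigma_i\phi_i(v(X_i))$ is replaced by $\sigma_iv(X_i)$, provided $\phi_i$ is 1-Lipschitz and $\phi_i(0)=0$. Indeed, condition on the other signs. Neither the sum nor the maximum of the two suprema corresponding to $\sigma_i=\pm1$ decreases, so the sum of their $F$-values does not decrease.

Write $\Xi(v)=n^{-1}\sum_i\sigma_iv(X_i)$. Part (a) follows from
$$\mathbb E\sup_v[2\Xi(v)-\eta\lambda\|v\|^2]=\mathbb E\|\Xi\|_{H^*}^2/(\eta\lambda)\le C/(n\lambda).$$

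For (b), the increments of $\varrho$ are averages of the increments of $|\cdot-a|$ over $a\in[-\infty,\infty]$. The averaging law has distribution function $(1+\varrho'_+)/2$, and $a=\pm\infty$ are understood as limits. So it suffices to bound
$$Z=\sup_{a\in\mathbb R}\sup_v\big[\mathcal D_{|\cdot-a|}(v)-\eta\mathcal E(v)\big],\qquad\mathcal E(v)=\int N(v)+\lambda\|v\|^2 .$$
We may restrict to $\|v\|_\infty\le T:=C/\lambda$, since otherwise the bracket is negative. Both $T$ and $h^{-d}$ are bounded by a fixed power of $n$.

After symmetrization, condition on the data. Each summand is 2-Lipschitz in $a$. All summands are constant in $a$ between and beyond the $n$ intervals of radius $T$ around the points $Y_i-g(X_i)$. Restricting $a$ to a net of $Cn^2T$ points therefore costs at most $4/n$. Contraction at each point of the net gives, for $t>0$,
$$\mathbb E(Z-t-4/n)_+\le Cn^2T\,\mathbb E(W-t)_+,\qquad W=\sup_v[2\Xi(v)-\eta\mathcal E(v)]\le2T. \tag{12}$$

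Let $S$ be the norm of $\Xi$ dual to $(\|v\|_2^2+\lambda\|v\|^2)^{1/2}$. Choose a real even $\phi$ whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. Put $\phi_h=h^{-d}\phi(\cdot/h)$ and $\Xi_h(x)=n^{-1}\sum_i\sigma_i\phi_h(x-X_i)$. By Plancherel,
$$\|\Xi_h\|_2\le CS,\qquad\Big|\Xi(v)-\int\Xi_hv\Big|\le CS\sqrt\lambda\,\|v\| .$$
If $|z|\le\eta/2$, then $2zv-\eta N(v)\le z^2/\eta$ for all real $v$. Hence
$$W\le CS^2+2T\int_\Omega|\Xi_h|\,\mathbf 1\{|\Xi_h|>\eta/2\}\,dx .$$
By Bernstein's inequality, the last term has expectation at most $CTh^{-d}e^{-cnh^d}$.

On the unit ball defining $S$ we have $\mathbb Ev(X)^2\le C$ and, by (4), $\|v\|_\infty\le Ch^{-d/2}$. Since $S$ is a Hilbert norm, $\mathbb ES^2\le C/(nh^d)$. Talagrand's inequality [24] gives
$$S\le C\big((nh^d)^{-1/2}+\sqrt{x/n}+h^{-d/2}x/n\big)$$
with probability at least $1-e^{-x}$.

Take $x$ to be a large multiple of $\log n$, and take $t=C(h^{-d}+\log n)/n$ with $C$ large. If the constant in $nh^d\ge C\log n$ is large enough, the right side of (12) is at most $n^{-2}$. Markov's inequality then gives $Z\le t+5/n$ with probability at least $1-1/n$. ∎

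## 5. Proof of Theorem 1

Write $\mathcal R=\mathcal R^\rho$ and $\lambda=\lambda_n$. For almost every $x$, the function $\Phi_x$ is convex, 1-Lipschitz, and positive except at $0$.

*Step 1: a lower bound for the clean risk.* Fix $\alpha>0$. Choose an open ball $U$ and a number $B$ such that $E=\{x\in U:0<p(x)\le B\}$ has $P_X(E)>1-\alpha$. Then fix $\tau\in(0,1)$.

By Lusin's theorem there are a compact $K\subset E$ with $P_X(K)>1-\alpha$ and a $\kappa\in(0,1]$ such that, on $K$, $f^*$ is continuous and $p(x)\Phi_x(\pm\tau)\ge\kappa\tau$. By convexity,
$$p(x)\Phi_x(z)\ge\kappa(|z|-\tau)\qquad(x\in K,\ z\in\mathbb R).$$
Choose $g\in C_c^\infty$ with $|g-f^*|\le\kappa\tau$ on $K$. Choose an open $\Omega$ with $K\subset\Omega\subset U$ such that $\nu_0=(1+p/\kappa)\mathbf 1_{\Omega\setminus K}\,dx$ has mass at most $\tau$.

Let $v$ be supported in $\Omega$. Using the last display on $K$ and the Lipschitz bound on $\Omega\setminus K$, we get
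$$\mathcal R_P(g+v)-\mathcal R_P(g)\ge\kappa\Big(\int N(v)-\int|v|\,d\nu_0-(2|U|+1)\tau\Big).$$

*Step 2: localization.* Let $\mathrm{TV}(Q,P_n)\le\varepsilon$ and $u=f_{Q,\lambda}-g$. Combine Lemma 6(c), Lemma 7(a) with $\eta=c_0$, and $2|\langle g,v\rangle|\le c_0\|v\|^2+\|g\|^2/c_0$. For $v=\psi u\in H$ with $0\le\psi\le1$, this gives
$$\mathcal R_P(g+v)-\mathcal R_P(g)+2\lambda\langle u,v\rangle\le2c_0\lambda\|v\|^2+\int|v|\,d\nu_Q+Z_n. \tag{13}$$
Here $Z_n\ge0$ does not depend on $Q$, and $\mathbb EZ_n\to0$.

By Step 1, hypothesis (3) holds with parameter $2\lambda/\kappa$ and
$$\nu=\nu_0+\nu_Q/\kappa,\qquad\delta^2=(2|U|+1)\tau+Z_n/\kappa .$$

*Step 3: the remainder term.* Comparison with $0$ gives $\lambda\|f_{Q,\lambda}\|\le C$, so $\lambda\|u\|_\infty\le C$ for large $n$. Optimality of $f^*$ and the Lipschitz bound give
$$\mathcal R_P(g+u)-\mathcal R_P(g)\ge-\int\min(|g-f^*|,\|u\|_\infty)\,dP_X .$$
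Taking $v=u$ in (13) and multiplying by $\lambda$ yields
$$(\lambda\|u\|)^2\le C\varepsilon+\lambda Z_n+\int\min(\lambda|g-f^*|,C)\,dP_X .$$
The integral tends to $0$ by dominated convergence. So the last term in Theorem 4 vanishes in expectation, uniformly in $Q$, as $n\to\infty$ and then $\varepsilon\to0$.

*Step 4: conclusion.* We have
$$d_P(f_{Q,\lambda},f^*)\le\alpha+\tau+B\int_K\min(|u|,1)\,dx .$$
The constant $C_0$ does not depend on $K$, $\Omega$ or $\kappa$. Theorem 4 therefore bounds the double limit in Theorem 1 by $\alpha+\tau+BC_U\sqrt\tau$, where $C_U$ depends only on $d,s,|U|$. Let $\tau\to0$ and then $\alpha\to0$.

For qualitative robustness, fix $a>0$. Choose $\varepsilon$ and $n_0$ such that the expected supremum is at most $a$ for $n\ge n_0$. Let $\mathrm{TV}(P,P')\le t$, and couple the two samples so that each pair of observations differs with probability at most $t$.

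For $n<n_0$, the samples coincide except with probability $n_0t$. For $n\ge n_0$, they differ in at most $\varepsilon n$ places except with probability $t/\varepsilon$. The expected $d_P$-distance between the two estimators is thus at most $2a+n_0t+t/\varepsilon$ for every $n$. The Prokhorov distance is at most the square root of this quantity. ∎

## 6. Proof of Theorem 2

Put $\varepsilon=\mathrm{TV}(Q,P_n)$ and $\delta=h^r+(nh^d)^{-1/2}$. Then $\lambda\le\delta$. Also $(\log n)/n\le C\delta^2$, since $\delta\ge n^{-r/(2r+d)}$. We may assume that $\varepsilon+\delta$ is smaller than any prescribed constant, because (2) is otherwise trivial.

Enlarge $K$ so that $P_X(K)\ge0.99$. Choose a compact neighbourhood $K'$ of $K$ and a bounded open $\Omega\supset K'$ with $\overline\Omega\subset O$. Fix $\zeta\in C_c^\infty$ equal to $1$ on $\Omega$.

Let $g$ be obtained from $f^*$ by removing the frequencies $|\xi|>1/h$. By (S),
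$$\|g-f^*\|_2+\lambda\|\Lambda^2g\|_2\le Ch^r,\qquad\lambda\|g\|^2\le Ch^{2\min(r,s)} .$$
For $0\le t\le1$, let $Q_t=(1-t)P+tQ$ and $f_t=f_{Q_t,\lambda}$. All events used below depend only on the clean sample. Their total failure probability is at most $C/n$.

### Step 1: a crude bound

We claim that, for all $t$,
$$\lambda\|f_t-g\|\le C(\varepsilon+\delta). \tag{14}$$
Let $\rho'$ be the average of the one-sided derivatives of $\rho$, and write $k_x=k(x,\cdot)$. A subgradient of the pointwise risk at $g$ is
$$S(Q)=-\int\rho'(y-g(x))\,k_x\,dQ .$$
For the pairwise risk it is
$$S(Q)=-\iint\rho'\big(y-g(x)-y'+g(x')\big)(k_x-k_{x'})\,dQ\,dQ .$$
Strong convexity gives $2\lambda\|f_t-g\|\le\|S(Q_t)+2\lambda g\|$.

Under (N1), every subgradient of $\Phi_x$ at $z$ has size at most $4|z|/\kappa$. Under (N2), $|\mathbb E\rho'(e-e'-z)|\le C|z|$, because $e-e'$ is symmetric with bounded density. In both cases $\|S(P)\|\le C\int|g-f^*|\,dP_X\le Ch^r$.

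Replace $P$ by $P_n$ in the single integral, or in one or both factors of the double integral. The resulting change has second moment $O(1/n)$ and bounded differences $O(1/n)$. By McDiarmid's inequality, it has norm at most $C\sqrt{(\log n)/n}$ except with probability $C/n$. Replacing $P_n$ by $Q$ costs at most $C\varepsilon$. Expanding $Q_t$ proves (14).

### Step 2: applying the localization inequality

**Claim.** *Let $\varrho$ be convex and 1-Lipschitz, and let $c\in\mathbb R$ satisfy $\lambda|c|\le C(\varepsilon+\delta)$. Suppose that (N1) holds for the loss $\varrho$ and the target $f^*+c$. Suppose that $f_t$ is stationary for $(\varrho,Q_t,\mu)$ with $\mu\in\{\lambda,2\lambda\}$. Then $u=f_t-g-c\zeta$ satisfies*
$$\int_{K'}\min(u^\sharp,1)\,dx\le C(\varepsilon+\delta).$$

*Proof.* Put $G=g+c\zeta$ and $b=g-f^*$. Since $N(v)\le4N(b+v)+4N(b)$, (N1) gives
$$\Phi_x(b+v)-\Phi_x(b)\ge\tfrac\kappa4N(v)-Cb^2 .$$
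By (D) there is therefore a constant $a\in(0,1]$ such that, for $v$ supported in $\Omega$,
$$\mathcal R_P^\varrho(G+v)-\mathcal R_P^\varrho(G)\ge2a\int N(v)-Ch^{2r}.$$
Apply Lemma 7(b) to the loss $\varrho(\cdot-c)$ with $\eta=\min(a,c_0)$. That lemma is uniform over losses, so $\varrho$ and $c$ may depend on the data and on $Q$. Lemma 6(c) and $\langle G,v\rangle=\int(\Lambda^2G)v$ then give, for every piece $v$ of $u$ in $\Omega$,
$$a\int N(v)+\mu\langle u,v\rangle\le c_0\mu\|v\|^2+\int|v|\,d\nu+C\delta^2 .$$
Here $\nu=\nu_Q+\mu|\Lambda^2G|\mathbf 1_\Omega\,dx$ has mass at most $C(\varepsilon+\delta)$.

Divide by $a$ and apply Theorem 4 with parameter $\mu/a\ge\lambda$. The larger parameter only increases the radius in $u^\sharp$. By (14), the remainder term is at most $C(\varepsilon+\delta)$. ∎

Taking $t=1$, $\varrho=\rho$ and $c=0$ proves (2) in the pointwise case.

### Step 3: the pairwise case

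The loss in Lemma 6(b) depends on the estimator's own residuals. We establish its curvature by continuation in $t$.

Choose $A$ with $\mathbb P(|e|\le A-1)\ge0.99$, and put
$$E=\{(x,y):x\in K,\ |y-g(x)|\le A\}.$$
For small $h$ we have $P(E)\ge0.97$. By Hoeffding's and Bernstein's inequalities, the following hold except with probability $C/n$:

- $P_n(E)\ge0.95$, so that $Q_t(E)\ge0.9$ for all $t$.
- Every cube of the grid of side $h/\sqrt d$ that meets $K$ has empirical mass at most $Ch^d$.

For small $h$, these cubes lie in $K'$.

Let $\pi_t$ be the law of $y-f_t(x)$ under $Q_t$. Call $t$ *good* if $\pi_t$ gives mass at least $3/4$ to some interval of radius $A+1$. Call $t$ *admissible* if it gives mass at least $2/3$ to some interval of radius $A+2$.

*The value $t=0$ is good.* The function $\Psi(z)=\mathbb E[\rho(e-e'-z)-\rho(e-e')]$ is even and satisfies $0<\Psi''\le C$. Let $w=f_0-f^*$. Comparing $f_0$ with $g$ gives
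$$\mathbb E\Psi\big(w(X)-w(X')\big)\le Ch^{2r}+\lambda\|g\|^2\le Ch^{2\min(r,s)} .$$
For small $h$ there is therefore an $x'$ with $P_X(|w-w(x')|\le1)\ge0.9$. The residual $e-w(X)$ lies within $A$ of $-w(x')$ with probability at least $0.89$.

*Values near a good value are admissible.* The risks under $Q_t$ and $Q_{t'}$ differ by a $C|t-t'|$-Lipschitz functional on $H$. Strong convexity gives $\|f_t-f_{t'}\|_\infty\le C|t-t'|/\lambda$. So if $t$ is good and $|t-t'|\le\min(1/12,\lambda/C)$, then $t'$ is admissible.

*Every admissible value satisfies the hypotheses of the Claim.* Let $\pi_t$ give mass at least $2/3$ to $[m-A-2,m+A+2]$. Put $\varphi(z)=\mathbb E[\rho(e-z)-\rho(e)]$. If $p_e$ is the density of $e$, then
$$\varphi''(z)=\int p_e(z+w)\,\rho''(dw)$$
is continuous, bounded and strictly positive. Also $\varphi'(\pm\infty)=\pm\ell$, where $\ell=\rho'(+\infty)>0$. Fix $B>0$ with $\pm\varphi'(\pm B)\ge3\ell/4$.

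For the loss $\varrho$ of Lemma 6(b), the conditional risk at $f^*(x)+z$ has derivative
$$F(z)=\int\varphi'(z+w)\,d\pi_t(w),$$
which does not depend on $x$. Since $\frac23\cdot\frac34>\frac13$, the function $F$ has a zero $c$ with $|c+m|\le A+2+B$. We have $F'\le\sup\varphi''$ everywhere, and
$$F'\ge\tfrac23\min_{|z|\le2A+B+5}\varphi''(z)\quad\text{on }[c-1,c+1].$$
Thus (N1) holds for $\varrho$ and $f^*+c$, with $\kappa$ depending only on $\rho$ and $p_e$.

The events $E$ and $\{|y-f_t(x)-m|\le A+2\}$ intersect, since their $Q_t$-masses sum to more than $1$. Hence $|m|\le2A+2+\|f_t-g\|_\infty$, and (14) gives $\lambda|c|\le C(\varepsilon+\delta)$. So the Claim applies.

*Every admissible value is good.* Let $u$ be as in the Claim. If $|u|>1$ at a point of $K$, then $u^\sharp>1$ on the whole grid cube containing that point. Hence
$$Q_t\big(x\in K,\ |u(x)|>1\big)\le\varepsilon+C\int_{K'}\min(u^\sharp,1)\,dx\le C(\varepsilon+\delta)\le0.1 .$$
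On $E\cap\{|u|\le1\}$ we have $|y-f_t(x)+c|\le A+1$. This set has $Q_t$-mass at least $0.8$, so $t$ is good.

The constants are the same for all $t$. After finitely many steps we conclude that $t=1$ is admissible, and the Claim gives (2).

For the population bound, repeat the proof with $P$ in place of $P_n$ and $\delta=h^r$. All sampling terms then vanish. ∎

## 7. Proof of Theorem 3

Let $r_i$ be the residuals of $\hat f_n$ on the corrupted sample. The optimality condition reads
$$\hat f_n=\frac1{2\lambda_nn}\sum_i\alpha_i\,k(X_i,\cdot),\qquad|\alpha_i|\le2. \tag{15}$$
In the pointwise case $\alpha_i\in\partial\rho(r_i)$. In the pairwise case $\alpha_i=n^{-1}\sum_j(s_{ij}-s_{ji})$ with $s_{ij}\in\partial\rho(r_i-r_j)$. In particular $\|\hat f_n\|_\infty\le1/\lambda_n$, whatever the labels are.

Choose $y_n$ such that $\max_i|Y_i|\le y_n-2/\lambda_n-n$ with probability at least $1-n^{-2}$. Almost surely, for large $n$, this event holds and at most $n/4$ labels are changed. The corrupted residuals are then at distance at least $n$ from zero and from all uncorrupted residuals. Hence there is $a=a(\rho)>0$ such that, for large $n$,
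$$\pm\alpha_i\ge a\quad\text{whenever }X_i\in A_n^\pm. \tag{16}$$
In the pairwise case, with $\ell=\rho'(+\infty)$, this follows from $\pm\alpha_i\ge\frac34\cdot\frac32\ell-\frac14\cdot2\ell>0$.

Let $\mathcal G(z)=e^{-|z|^2}$.

**Lemma 8.** *Let $w$ belong to $L^1$ or $L^\infty$ and not be almost everywhere constant. Suppose $F_n\to\mathcal G*w$ locally uniformly and $t_n\to0$. Then for every bounded measurable set $B$,*
$$\sup_c\big|\{z\in B:|F_n(z)-c|\le t_n\}\big|\to0 .$$

*Proof.* The function $\mathcal G*w$ is real analytic. It is not constant, because the Fourier transform of $\mathcal G$ has no zeros. So all its level sets are null. If the conclusion failed, the offending constants $c_n$ would be bounded. A limit point of them would give a level set of positive measure. ∎

**Case (a).** By rescaling, take $\gamma=1$. Write $A=A_n^+$. Almost surely, the empirical measures of the inputs, restricted to $A$ and to its complement, converge weakly to the corresponding restrictions of $P_X$. Fix such a sample path on which (16) holds eventually.

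Every subsequence of the signed measures $n^{-1}\sum_i\alpha_i\delta_{X_i}$ has a further subsequence converging weakly to some $w\,dx$. By (15) and (16), $|w|\le2p$, and $w\ge ap$ on $A$. Thus $w$ is integrable and nonzero, so it is not constant.

Along this subsequence, $2\lambda_n\hat f_n\to\mathcal G*w$ locally uniformly. Apply Lemma 8 with $t_n=2\lambda_nT_n$. Since $P_X$ is tight and absolutely continuous, the conclusion follows.

**Case (b).** Let $A_n^\pm=\gamma_nS^\pm$, where
$$S^+=\{z:z_1\bmod1\in[0,\varepsilon/4)\},\qquad S^-=\{z:z_1\bmod1\in[\varepsilon/4,\varepsilon/2)\}.$$
Let $p_n$ be the average of $p$ over the cells of the grid $\gamma_n\mathbb Z^d$. Since $\|p_n-p\|_1\to0$, we have $P_X(A_n^+\cup A_n^-)\to\varepsilon/2$.

Let $\theta_n(x)$ be the supremum over $c$ of the fraction of the cell containing $x$ on which $|\hat f_n-c|\le T_n$. Then
$$\sup_cP_X(|\hat f_n-c|\le T_n)\le\|p-p_n\|_1+\int\theta_n\,p\,dx .$$
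By dominated convergence, it suffices to show that $\theta_n(x)\to0$ in probability at each Lebesgue point $x$ of $p$ with $p(x)>0$.

Let $x_n+\gamma_n[0,1)^d$ be the cell containing $x$. Define
$$m_n=\frac1{n\gamma_n^d}\sum_i\delta_{(X_i-x_n)/\gamma_n},\qquad w_n=\frac1{n\gamma_n^d}\sum_i\alpha_i\,\delta_{(X_i-x_n)/\gamma_n}.$$
Suppose $|\phi(z)|\le C(1+|z|)^{-d-1}$. Since $x$ is a Lebesgue point, the mean of $\int\phi\,dm_n$ tends to $p(x)\int\phi$. Its variance is $O(1/(n\gamma_n^d))$. So every subsequence has a further subsequence along which, almost surely, $m_n\to p(x)\,dz$ vaguely and $\int(1+|z|)^{-d-1}dm_n$ stays bounded.

Fix such a subsequence and a sample path on which (16) also holds eventually. The measures $w_n$ are vaguely relatively compact. Every limit point has the form $w\,dz$ with $|w|\le2p(x)$, and $\pm w\ge ap(x)$ almost everywhere on $S^\pm$. Thus $w$ is not constant.

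Along any subsequence converging to such a limit,
$$2\lambda_n\gamma_n^{-d}\,\hat f_n(x_n+\gamma_nz)=(\mathcal G*w_n)(z)\to(\mathcal G*w)(z)$$
locally uniformly. The weighted bound on $m_n$ controls the tails. Lemma 8, with $B=[0,1)^d$ and $t_n=2\lambda_n\gamma_n^{-d}T_n$, gives $\theta_n(x)\to0$. The subsequence criterion now yields convergence in probability. ∎
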